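\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\eps}{\varepsilon}

\title[Blowup for the critical shadow Gierer--Meinhardt equation]{Stable blowup for the critical shadow Gierer--Meinhardt equation in the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a semilinear heat equation in dimension $N$ whose source $u^p$ is divided by the $\gamma$-th power of the mean value of $u^r$, in the critical regime $r=N(p-1)/2$. For $p\ge3$ and small $\gamma$, Duong, Ghoul, Kavallaris and Zaag constructed a solution whose blowup rate has a logarithmic correction. We prove that this behavior occurs for every $p>1$ and every $0<\gamma<2/N$, and that it does not occur for $\gamma\ge2/N$. It is stable, and it is produced by all large multiples of any smooth positive function with a unique, interior, nondegenerate maximum. We also describe the profile uniformly in space and time, with an optimal remainder. The proof rests on a maximum principle for the Hessian of $u^{1-p}$, whose equation does not contain the nonlocal term.
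\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the nonlocal parabolic problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_t u=\Delta u-u+\theta(t)u^p&\text{in }\Omega\times(0,T),\\
\partial_\nu u=0&\text{on }\partial\Omega\times(0,T),\\
u(0)=u_0>0&\text{in }\overline\Omega,
\end{array}\right.
\qquad
\theta(t)=\Big(\frac1{|\Omega|}\int_\Omega u^r\,dx\Big)^{-\gamma},
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $N\ge1$, $p>1$ and $r,\gamma>0$. It is the limit of the activator--inhibitor system of Gierer and Meinhardt \cite{GM} when the inhibitor diffuses and reacts infinitely fast. Kavallaris and Suzuki \cite{KS} gave conditions for global existence and for blowup, and brought out the role of the Turing condition $p-r\gamma<1$.

For positive $u_0\in C(\overline\Omega)$, let $T$ be the maximal existence time of the classical solution. Since $u\ge e^{-t}\min u_0$, the function $\theta$ is bounded on bounded time intervals, and $u$ is unbounded if $T<\infty$. We say that the blowup is of \emph{Type I} if
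\begin{equation}\label{typeI}
\sup_{0\le t<T}\,(T-t)\,\theta(t)\,\|u(t)\|_{L^\infty}^{p-1}<\infty .
\end{equation}

When $\gamma=0$, problem \eqref{eq} is a lower order perturbation of $\partial_tu=\Delta u+u^p$. For that equation, Bricmont and Kupiainen \cite{BK} and Merle and Zaag \cite{MZ} constructed Type I solutions with the profile
\[
(T-t)^{-\frac1{p-1}}\Big(p-1+\frac{(p-1)^2}{4p}\,\frac{|x|^2}{(T-t)|\ln(T-t)|}\Big)^{-\frac1{p-1}},
\]
and its stability was proved in \cite{MZ}. These works combine spectral analysis with a topological argument. Hou, Nguyen and Wang \cite{HNW} later gave a proof by weighted energy estimates.

For $\gamma>0$ and $r<N(p-1)/2$, Duong, Kavallaris and Zaag \cite{DKZ} constructed a solution of \eqref{eq} for which $\theta$ has a positive limit and the above profile persists. Duong, Ghoul, Kavallaris and Zaag \cite{DGKZ} then turned to the \emph{critical regime}
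\begin{equation}\label{crit}
\frac r{p-1}=\frac N2 .
\end{equation}
Assuming that $p\ge3$ and that $\gamma$ is small, they constructed a solution for which $\theta$ vanishes like a negative power of $|\ln(T-t)|$. Their formal computation makes sense for all $\gamma<2/N$, and they suspected that this behavior disappears for large $\gamma$. We determine the exact range.

For $0<\gamma<2/N$, we set
\begin{equation}\label{const}
\beta=\frac{\gamma(1+\frac N2)}{1-\frac{\gamma N}2},\qquad
b=\frac{(p-1)^2}{4p}(1+\beta),\qquad
\theta_\infty=\bigg(\frac{(N+2)\,|\Omega|\,b^{N/2}}{(1-\frac{\gamma N}2)\,|\Sph|}\bigg)^{\frac{\gamma}{1-\gamma N/2}},
\end{equation}
where $|\Sph|$ is the area of the unit sphere and $|\mathbb S^0|=2$. Let $\mathcal X$ be the set of positive $\phi\in C^2(\overline\Omega)$ with $\partial_\nu\phi=0$ on $\partial\Omega$, endowed with the $C^2$ topology. We call $\phi\in\mathcal X$ \emph{admissible} if it attains its maximum at only one point, this point lies in $\Omega$, and $D^2\phi$ is negative definite there.

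\begin{theorem}\label{main}
Assume \eqref{crit}, with $p>1$ and $0<\gamma<2/N$, and let $\phi_0$ be admissible. There exist $\lambda_0>0$ and a neighborhood $\mathcal U$ of $\phi_0$ in $\mathcal X$ such that, for all $\phi\in\mathcal U$ and $\lambda\ge\lambda_0$, the solution of \eqref{eq} with $u_0=\lambda\phi$ blows up in finite time $T$, at a single point $x_*\in\Omega$. With $S=|\ln(T-t)|$, the following hold.
\begin{itemize}
\item[$(i)$] \textbf{The nonlocal term.} As $t\to T$,
\[
\theta(t)=\theta_\infty S^{-\beta}\Big(1+O\Big(\frac{\ln S}S\Big)\Big).
\]
\item[$(ii)$] \textbf{The intermediate profile.} As $t\to T$,
\[
\bigg\|(T-t)^{\frac1{p-1}}S^{-\frac\beta{p-1}}u(\cdot,t)-\theta_\infty^{-\frac1{p-1}}\Big(p-1+\frac{b\,|\cdot-x_*|^2}{(T-t)S}\Big)^{-\frac1{p-1}}\bigg\|_{L^\infty(\Omega)}=O\Big(\frac{\ln S}S\Big).
\]
\item[$(iii)$] \textbf{The final profile.} As $t\to T$, $u(t)$ converges locally uniformly in $\Omega\setminus\{x_*\}$ to some $u^*\in C^2(\Omega\setminus\{x_*\})$. With $S_x=2|\ln|x-x_*||$,
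\[
u^*(x)=\bigg(\frac{\theta_\infty b\,|x-x_*|^2}{S_x^{1+\beta}}\bigg)^{-\frac1{p-1}}\Big(1+O\Big(\frac{\ln S_x}{S_x}\Big)\Big)\quad\text{as }x\to x_* .
\]
\item[$(iv)$] \textbf{The space-time profile.} With $\Sigma=|\ln(T-t+|x-x_*|^2)|$, as $(x,t)\to(x_*,T)$,
\[
u(x,t)^{1-p}=\theta_\infty\bigg(\frac{(p-1)(T-t)}{S^\beta}+\frac{b\,|x-x_*|^2}{\Sigma^{1+\beta}}\bigg)\Big(1+O\Big(\frac{\ln\Sigma}\Sigma\Big)\Big).
\]
\end{itemize}
For each of these solutions, $O$ cannot be replaced by $o$ in $(iv)$, nor in both $(ii)$ and $(iii)$.
\end{theorem}

These solutions are of Type I. Our second result shows that the bound $\gamma<2/N$ is sharp.

\begin{theorem}\label{sharp}
Assume \eqref{crit}, with $p>1$.
\begin{itemize}
\item[$(i)$] If $\gamma>2/N$, no solution has Type I blowup, and $\inf_{[0,T)}\theta>0$ whenever $T<\infty$. If in addition $p\le1+2/N$, all solutions are global.
\item[$(ii)$] If $\gamma=2/N$, every Type I blowup solution satisfies $\theta(t)\le C(T-t)^\mu$ for some $\mu>0$. On the dilated domain $\lambda\Omega$, such solutions exist for large $\lambda$, while all solutions are global for small $\lambda$.
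\item[$(iii)$] If $\gamma<2/N$, every Type I blowup solution satisfies $\theta(t)\le C|\ln(T-t)|^{-\gamma/(1-\gamma N/2)}$ near $T$.
\end{itemize}
In particular, there is a Type I solution with $\theta(t)\sim c|\ln(T-t)|^{-\beta'}$ for some $c,\beta'>0$ if and only if $\gamma<2/N$.
\end{theorem}

\begin{remark}[Comparison with \cite{DGKZ}]
The values of $\beta$ and $b$ and the form of the profiles are due to \cite{DGKZ}. Theorem \ref{main} removes both restrictions of that paper, on $p$ and on $\gamma$. It also improves the remainder in $(i)$ and $(ii)$ from $S^{-1/2}$ to $S^{-1}\ln S$, and adds $(iv)$ and the remainder in $(iii)$. Our $\theta_\infty$ contains the factor $|\Sph|$, which comes from integration in polar coordinates and is missing in the arXiv text of \cite{DGKZ}.
\end{remark}

\begin{remark}[Stability]
The data in Theorem \ref{main} form an open subset of $\mathcal X$. They need not be symmetric or close to the profile. Admissible functions are dense among the $\phi\in\mathcal X$ that attain their maximum at an interior point: multiply $\phi$ by $1+\epsilon\psi$, where $\psi$ is admissible and maximal at that point.
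\end{remark}

\begin{remark}[On the method]
In \cite{DGKZ}, the linearized equation contains $\theta'/\theta$, and $\gamma$ is taken small to control this term. We never differentiate $\theta$. In the equation for $u^{1-p}$ it is a source independent of $x$, so it drops out of the equation for the Hessian. We then trap the Hessian between two barriers built from the history of $\max u$.

The substitution $u^{1-p}$ is classical, and we use the maximum principle for matrices in the manner of Hamilton \cite{Ha}. For radial solutions of the local equation, profile estimates by the maximum principle go back to Friedman and McLeod \cite{FM}, and were made sharp by Souplet \cite{So}. Large data play the role of the small diffusion in \cite{Ya,FI}. The exclusion of Type I blowup in Theorem \ref{sharp} is related to the theorem of Mizoguchi and Souplet \cite{MS} that, for the local equation, Type I blowup forces the critical norm to blow up.
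\end{remark}

\begin{remark}[Limitations]
We do not classify all blowup solutions, and we do not treat maxima on $\partial\Omega$. For $\gamma>2/N$ and $p>1+2/N$, we do not exclude blowup that is not of Type I and keeps $\theta$ bounded below.
\end{remark}

\noindent\textbf{Organization of the paper.} Section \ref{s:formal} derives the rate formally, and Section \ref{s:form} reformulates the problem. In Section \ref{s:exist} we prove Theorem \ref{main}, assuming a proposition which is established in Section \ref{s:apriori}. Theorem \ref{sharp} is proved in Section \ref{s:sharp}. Appendix \ref{app} contains two elementary lemmas. Throughout, we assume \eqref{crit} and write
\[
\alpha=p-1,\qquad q=\frac p{p-1},\qquad n=\frac N2,\qquad \eta=1-\gamma n .
\]
Thus $r=\alpha n$ and, when $\eta>0$,
\begin{equation}\label{beta}
\frac\beta{1+\beta}=\frac{\gamma(1+n)}{1+\gamma},\qquad 1+n(1+\beta)=\frac{1+n}\eta=\frac\beta\gamma .
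\end{equation}
The notation $f_1\asymp f_2$ means that $f_1/f_2$ lies between two positive constants.

\section{Formal approach}\label{s:formal}

Nothing in this section is used in the proofs. If we neglect the term $-u$, then $v=u^{-\alpha}$ solves
\[
\partial_tv=\Delta v-q\frac{|\nabla v|^2}v-g(t),\qquad g=\alpha\theta .
\]
Near the minimum of $v$ we try $v\approx m(t)+|x|^2/(4qL)$. The terms of order $|x|^2$ give $dL/dt=1/m$. The constant terms give $m'\approx-g$, provided that $gL\gg1$. In the variable $s=-\ln m$, this means $L'\approx1/g$.

At a fixed point $x\ne0$, the solution almost stops moving once $m\ll v$. We therefore expect $v\approx m+|x|^2/(4qL(-\ln v))$. Since $u^r=v^{-N/2}$, the shell $\{e^{-\zeta-1}<v<e^{-\zeta}\}$ contributes a fixed multiple of $L(\zeta)^n$ to $\int u^r$. Hence $\int u^r$ is proportional to a primitive $F$ of $L^n$, and
\[
F'=L^n,\qquad L'\approx cF^\gamma .
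\]
It follows that $L^{1+n}\approx cF^{1+\gamma}$ and $L'\approx cL^{\gamma(1+n)/(1+\gamma)}$. The last exponent is less than $1$ exactly when $\gamma<2/N$. In that case $L\approx cs^{1+\beta}$ and $g\approx cs^{-\beta}$. Moreover $gL\approx cs$, so the assumption $gL\gg1$ improves with time.

\section{Formulation of the problem}\label{s:form}

\subsection{The reciprocal variable}
Let $u_0=\lambda\phi$, with $\phi\in\mathcal X$ and $\max\phi=1$. Then
\begin{equation}\label{defv}
v=\lambda^\alpha e^{-\alpha t}u^{-\alpha},\qquad g=\alpha\lambda^\alpha e^{-\alpha t}\theta
\end{equation}
satisfy
\begin{equation}\label{eqv}
\partial_tv=\Delta v-qX-g(t),\qquad \partial_\nu v=0,\qquad v(0)=v_0=\phi^{-\alpha},
\end{equation}
where
\begin{equation}\label{defg}
X=\frac{|\nabla v|^2}v,\qquad g=\Lambda e^{-\alpha\eta t}J^{-\gamma},\qquad J=\frac1{|\Omega|}\int_\Omega v^{-n}dx,
\end{equation}
and $\Lambda=\alpha\lambda^{\alpha\eta}$. We study \eqref{eqv}--\eqref{defg} for $0<\gamma\le2/N$, with $\Lambda$ as a large parameter.

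By standard parabolic theory, $v$ is smooth for $0<t<T$. The functions $v$ and $\nabla v$ are continuous on $\overline\Omega\times[0,T)$, and $D^2v$ is continuous on $\Omega\times[0,T)$. Also $0<v\le\max v_0$, and $\inf v=0$ if $T<\infty$.

\subsection{Initial data}
We assume that there are $K\ge1$ and concentric balls $B_\rho=B(x_0,\rho)$, with $\overline B_{2R}\subset\Omega$, such that
\begin{equation}\label{H}
\begin{gathered}
\min v_0=1,\qquad \|v_0\|_{C^2(\overline\Omega)}\le K,\qquad \partial_\nu v_0=0,\\
K^{-1}\Id\le D^2v_0\le K\,\Id\ \text{ in }B_{2R},\qquad v_0\ge1+K^{-1}\ \text{ in }\overline\Omega\setminus B_{R/4}.
\end{gathered}
\end{equation}
If $\phi_0$ is admissible, we can choose $x_0,R,K$ so that \eqref{H} holds for $v_0=(\phi/\max\phi)^{-\alpha}$, for all $\phi$ in a neighborhood of $\phi_0$.

\subsection{The equation for the Hessian}
Set
\[
\cP=\partial_t-\Delta+\frac{2q}v\nabla v\cdot\nabla .
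\]
Differentiating \eqref{eqv} twice in the direction of a unit vector $e$, we find
\begin{equation}\label{hess}
\cP v_{ee}=-\frac qv\Big(2|D^2v\,e|^2-\frac{4v_e}v\,\nabla v\cdot D^2v\,e-Xv_{ee}+\frac{2Xv_e^2}v\Big).
\end{equation}
The function $g$ does not appear here.

\section{The existence proof without technical details}\label{s:exist}

\subsection{Shrinking set}
We introduce
\[
m(t)=\min_{\overline\Omega}v(\cdot,t),\qquad s=-\ln m,\qquad \delta=v-m,\qquad \sigma=-\ln v\le s,
\]
together with
\[
\ell(t)=1+\int_0^t\frac{dt'}{m(t')},\qquad z=v-v_0+\int_0^tg(t')\,dt' .
\]

\begin{definition}[Shrinking set]\label{trap}
Let $M\ge2$ and $0<t_*\le1$, and put $\eps=M^{-2}$ and $A=10K+8q$. For $t_1<T$ with $t_1\le t_*$, we say that $v$ is \emph{trapped} on $[0,t_1]$ if the following hold on this interval.
\begin{itemize}
\item[(a)] $\|z(t)\|_{C^1(\overline\Omega)}\le1/(4K)$.
\item[(b)] $m$ is of class $C^1$ and $-m'\ell\ge1/\eps$. We then define $L$ by $L(s(t))=\ell(t)$, and $L=1$ on $(-\infty,0]$.
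\item[(c)] $A^{-1}\Id\le L(\sigma)D^2v\le A\,\Id$ in $\overline B_R$.
\end{itemize}
\end{definition}

Suppose that $v$ is trapped. By (a) and \eqref{H},
\begin{equation}\label{gap}
\delta\ge\frac1{2K}\quad\text{in }\overline\Omega\setminus B_{R/4}.
\end{equation}
By (c), $v(\cdot,t)$ therefore has a unique minimum point $\xi(t)\in B_{R/4}$. Put $h(t)=\Delta v(\xi(t),t)$. Then $m'=h-g$, and
\begin{equation}\label{basic}
L'(s)=\frac1{g-h},\qquad 0\le L'\le\eps L,\qquad dt=e^{-s}L'(s)\,ds,\qquad 0<h\le\frac{NA}{L(s)} .
\end{equation}
We shall compare $J$ with $F(s)=1+\int_0^sL(\zeta)^nd\zeta$, using the formula
\begin{equation}\label{cake}
|\Omega|J=n\int_{-\infty}^se^{n\zeta}\,|\{v<e^{-\zeta}\}|\,d\zeta .
\end{equation}
For $\ln(2K)\le\zeta<s$, the set $\{v<e^{-\zeta}\}$ is a convex subset of $B_{R/4}$ containing $\xi$. On its boundary, $\sigma=\zeta$ and $\delta=e^{-\zeta}-e^{-s}$.

Finally, we define
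\[
I_k(\delta,t)=\int_0^t\frac{dt'}{(m(t')+\delta)^k},\qquad \omega(t)=\frac{m(t)I_2(0,t)}{\ell(t)},
\]
and the two barriers
\begin{equation}\label{Psi}
\Psi_\pm(\delta,t)=(4K)^{\pm1}+\int_0^t\bigg(\frac{2q\pm M^2\omega(t')}{m(t')+\delta}\pm\frac{M\delta}{(m(t')+\delta)^2}\bigg)dt' .
\end{equation}
As functions of $(x,t)$, both $I_k$ and $\Psi_\pm$ are evaluated at $\delta=\delta(x,t)$.

\begin{proposition}[The solution stays in the shrinking set]\label{key}
Let $0<\gamma\le2/N$ and assume \eqref{H}. There exist $M,t_*,\Lambda_0$, depending only on $N,p,\gamma,\Omega,K,R$, such that the following holds for $\Lambda\ge\Lambda_0$. We have $T\le t_*$, the solution is trapped on $[0,t_1]$ for all $t_1<T$, and $m(t)\to0$ as $t\to T$. Moreover, $\Psi_\pm>0$ and
\begin{equation}\label{sandwich}
\Psi_+^{-1}\Id<D^2v<\Psi_-^{-1}\Id\quad\text{in }\overline B_R\times[0,T).
\end{equation}
With constants that may also depend on $\Lambda$, we have for all $s\ge0$
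\begin{equation}\label{rough}
F^{1+\gamma}\asymp L^{1+n},\qquad L'\asymp g^{-1}\asymp L^{\frac{\gamma(1+n)}{1+\gamma}} .
\end{equation}
\end{proposition}

The proof is given in Section \ref{s:apriori}. For the rest of this section we take $\gamma<2/N$. Since $\eta>0$, the condition $\Lambda\ge\Lambda_0$ holds for all large $\lambda$, uniformly for $\phi$ near $\phi_0$. We fix such a solution, and allow constants to depend on it. By \eqref{rough} and \eqref{beta},
\begin{equation}\label{powers}
L\asymp(1+s)^{1+\beta},\qquad L'\asymp g^{-1}\asymp(1+s)^\beta,\qquad F\asymp(1+s)^{1+n(1+\beta)},
\end{equation}
and then $T-t\asymp e^{-s}(1+s)^\beta$ by \eqref{basic}.

\subsection{Contribution of the nonlocal term}

\begin{lemma}[The shape of $v$]\label{shape}
At all points where $\sigma$ is large enough,
\begin{equation}\label{round}
D^2v=\frac{\Id+O(1/\sigma)}{2qL(\sigma)},\qquad |x-\xi(t)|^2=4q\,\delta\,L(\sigma)\big(1+O(1/\sigma)\big).
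\end{equation}
\end{lemma}

\begin{proof}
Such points lie in $B_{R/4}$ by \eqref{gap}. By \eqref{powers} and Lemma \ref{integrals},
\[
|1+I_1-L(\sigma)|+\delta I_2\le C\sigma^\beta,\qquad \omega(t)\le\frac C{1+s}.
\]
Since $m(t')+\delta\ge\max(m(t'),v)$ for $t'\le t$, and since $\beta>0$,
\[
\int_0^t\frac{\omega(t')\,dt'}{m(t')+\delta}\le C\int_0^s\min(1,e^{\sigma-\zeta})(1+\zeta)^{\beta-1}d\zeta\le C\sigma^\beta .
\]
Hence $\Psi_\pm=2qL(\sigma)(1+O(1/\sigma))$, and \eqref{sandwich} gives the first formula. On the segment from $\xi(t)$ to $x$ we have $-\ln v\ge\sigma$, and on $[\sigma,s]$ we have $L'\le CL/\sigma$. The second formula therefore follows from Lemma \ref{ray}.
\end{proof}

\begin{proposition}[Dynamics of $g$]\label{dyn}
There is $g_\infty>0$ such that, up to factors $1+O(s^{-1}\ln s)$ as $s\to\infty$,
\begin{equation}\label{laws}
g=g_\infty s^{-\beta},\qquad L(s)=\frac{s^{1+\beta}}{(1+\beta)g_\infty},\qquad m=g_\infty(T-t)S^{-\beta}.
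\end{equation}
Moreover, $S=s+O(\ln s)$ and $g_\infty=\alpha\lambda^\alpha e^{-\alpha T}\theta_\infty$.
\end{proposition}

\begin{proof}
By \eqref{round}, for large $\zeta<s$,
\[
e^{n\zeta}|\{v<e^{-\zeta}\}|=\frac{|\Sph|}N(4q)^n(1-e^{\zeta-s})^nL(\zeta)^n\big(1+O(1/\zeta)\big).
\]
We insert this in \eqref{cake}, where the remaining values of $\zeta$ contribute $O(1)$. Replacing $(1-e^{\zeta-s})^n$ by $1$ costs $O(L(s)^n)$. By \eqref{powers}, all the errors are $O(F/s)$, so that
\begin{equation}\label{Jsharp}
J=\frac{|\Sph|(4q)^n}{2|\Omega|}F(s)\big(1+O(1/s)\big).
\end{equation}
We also have $h/g=O(1/s)$ and $T-t=O(1/s)$. Hence \eqref{defg} and \eqref{basic} give, for some $D>0$,
\[
L'=g^{-1}\big(1+O(1/s)\big)=DF^\gamma\big(1+O(1/s)\big).
\]
We multiply by $L^n=F'$ and integrate. In view of \eqref{powers}, we obtain
\[
\frac{L^{1+n}}{1+n}=\frac{DF^{1+\gamma}}{1+\gamma}\big(1+O(1/s)\big).
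\]
Thus $L'=D_1L^{\beta/(1+\beta)}(1+O(1/s))$, and $L^{1/(1+\beta)}=D_2s+O(\ln s)$, with $D_1,D_2>0$. This proves the first two formulas in \eqref{laws}. Next,
\[
T-t=\int_s^\infty e^{-\zeta}L'(\zeta)\,d\zeta=g_\infty^{-1}e^{-s}s^\beta\big(1+O(s^{-1}\ln s)\big).
\]
This gives $S=s+O(\ln s)$ and the third formula.

Define $\vartheta$ by $g_\infty=\alpha\lambda^\alpha e^{-\alpha T}\vartheta$, so that $\theta\sim\vartheta s^{-\beta}$. By \eqref{defv}, $\theta^{-1/\gamma}=(\lambda^\alpha e^{-\alpha t})^nJ$. Using \eqref{Jsharp}, \eqref{laws}, \eqref{beta} and $b=\alpha(1+\beta)/(4q)$, we get
\[
\vartheta^{-1/\gamma}=\frac{|\Sph|\,\eta}{2(1+n)|\Omega|}\,(b\vartheta)^{-n}.
\]
The only positive solution is $\vartheta=\theta_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Item $(i)$ follows from Proposition \ref{dyn} and \eqref{defv}. We write $\tau=T-t$.

\medskip\noindent\emph{Step 1: the blowup point.}
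Fix $t$ with $s=s(t)$ large, and put $x=\xi(t)$. For $t'\ge t$ with $s(t')\le s+1$, let $d(t')=\delta(x,t')$. Then $d(t)=0$ and $d'\le\Delta v(x,t')-h(t')$.

As long as $d\le m(t')$, the values of $\sigma$ at $(x,t')$ and at $(\xi(t'),t')$ are both $s+O(1)$. So \eqref{round} and \eqref{powers} give $d'\le C/(sL(s))$. Since $t'-t\le Ce^{-s}L(s)/s$, we get $d\le Ce^{-s}/s^2$, and the condition $d\le m(t')$ never fails. By \eqref{round},
\[
|\xi(t')-\xi(t)|^2\le Ce^{-s}L(s)/s^2 .
\]
Summing the distances over consecutive unit intervals in $s$, we see that $\xi(t)$ tends to some $x_*\in\overline B_{R/4}$, with
\begin{equation}\label{center}
|\xi(t)-x_*|^2\le Ce^{-s}L(s)/s^2 .
\end{equation}

By \eqref{grad}, we have $|x-\xi|^2\le CvL(\sigma)\le Cv^{1/2}$ in $\overline B_R$. Together with \eqref{gap}, this shows that $u$ is bounded outside every neighborhood of $x_*$. So $x_*$ is the only blowup point. Since $\theta$ is bounded, parabolic estimates give the convergence to $u^*\in C^2(\Omega\setminus\{x_*\})$.

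\medskip\noindent\emph{Step 2: the space-time profile.}
The function $e^{-\zeta}L(\zeta)$ is decreasing, so $e^{-s}L(s)\le vL(\sigma)$. By \eqref{round} and \eqref{center}, for large $\sigma$,
\[
\big||x-\xi|^2-|x-x_*|^2\big|\le\frac{|x-\xi|^2}\sigma+2\sigma|\xi-x_*|^2\le\frac{CvL(\sigma)}\sigma .
\]
Therefore
\begin{equation}\label{star}
v=\Big(m+\frac{|x-x_*|^2}{4qL(\sigma)}\Big)\big(1+O(1/\sigma)\big).
\end{equation}
Let $\varrho=\tau+|x-x_*|^2$ be small. By Definition \ref{trap}(c) and \eqref{center}, $v\le m+A|x-\xi|^2\le C\varrho$, so $\sigma$ is large. Conversely, \eqref{star} and $\tau\le Ce^{-s}L(s)$ give $\varrho\le Ce^{-\sigma}L(\sigma)$. Hence $\Sigma=\sigma+O(\ln\sigma)$. Inserting \eqref{laws} in \eqref{star}, we obtain
\[
v=\frac{g_\infty}\alpha\Big(\frac{\alpha\tau}{S^\beta}+\frac{b|x-x_*|^2}{\Sigma^{1+\beta}}\Big)\Big(1+O\Big(\frac{\ln\Sigma}\Sigma\Big)\Big).
\]
By \eqref{defv} and the value of $g_\infty$, this is $(iv)$. Letting $t\to T$ gives $(iii)$.

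\medskip\noindent\emph{Step 3: the intermediate profile.}
Put $y=(x-x_*)/\sqrt{\tau S}$. If $|y|^2\le S^\alpha$, then $\Sigma=S+O(\ln S)$, and $(iv)$ gives the bound in $(ii)$. If $|y|^2\ge S^\alpha$ and $x$ lies in a small fixed ball around $x_*$, then $\Sigma\le S$, and $(iv)$ gives $\tau^{-1}S^\beta u^{-\alpha}\ge c|y|^2$. Both terms in $(ii)$ are then $O(1/S)$. Outside that ball $u$ is bounded, and both terms are again $O(1/S)$.

\medskip\noindent\emph{Step 4: optimality of the remainders.}
Suppose that $(ii)$ or $(iv)$ holds with $o$ in place of $O$. By \eqref{star}, $v(x_*,t)=m(1+O(1/s))$. Hence $m=g_\infty\tau S^{-\beta}(1+o(S^{-1}\ln S))$. Integrating $1/m$ and using $\beta>0$, we get
\[
L(s(t))=\frac{S^{1+\beta}}{(1+\beta)g_\infty}\big(1+o(S^{-1}\ln S)\big).
\]
Let $v^*(x)=\lim_{t\to T}v(x,t)$. For $x\ne x_*$ close to $x_*$, choose $t$ with $m(t)=v^*(x)$. Formula \eqref{star} at the final time reads
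\[
|x-x_*|^2=4q\,v^*(x)L(s(t))\big(1+O(1/S)\big)\asymp\tau S .
\]
Thus $S_x=S-\ln S+O(1)$, and
\[
v^*(x)=\frac{g_\infty b}\alpha\,\frac{|x-x_*|^2}{S_x^{1+\beta}}\Big(1-(1+\beta+o(1))\frac{\ln S_x}{S_x}\Big).
\]
So $(iii)$ does not hold with $o$, and consequently neither does $(iv)$. This completes the proof of Theorem \ref{main}, given Proposition \ref{key}.\qed

\section{A priori estimates}\label{s:apriori}

We now prove Proposition \ref{key}. We assume that $v$ is trapped on $[0,t_1]$, and show that every inequality in Definition \ref{trap} is strict. In this section, $C$, $c$ and the constants in $O$ and $\asymp$ depend only on $N,p,\gamma,\Omega,K,R$. In particular, they do not depend on $M$, $t_*$ or $\Lambda$.

\subsection{A priori estimates in the regular region}

\begin{lemma}\label{regular}
If $t_*$ is small enough, then on $[0,t_1]$ we have $\|z(t)\|_{C^1(\overline\Omega)}\le1/(8K)$ and
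\[
(2K)^{-1}\Id\le D^2v\le2K\,\Id\quad\text{on }\partial B_R .
\]
\end{lemma}

\begin{proof}
We have $X\le C$ in $\overline B_R$ by \eqref{grad}, and outside $B_R$ by \eqref{gap} and Definition \ref{trap}(a). The function $z$ solves
\[
\partial_tz-\Delta z=\Delta v_0-qX,\qquad\partial_\nu z=0,\qquad z(0)=0 .
\]
The Neumann heat semigroup satisfies $\|e^{t\Delta}f\|_{C^{1,1/2}(\overline\Omega)}\le Ct^{-3/4}\|f\|_{L^\infty}$ for $0<t\le1$; see \cite[Chapter 3]{Lu}. Hence $\|z(t)\|_{C^{1,1/2}(\overline\Omega)}\le Ct^{1/4}$, which gives the first claim.

Let $\chi\in C_c^\infty(B_{2R}\setminus\overline B_{R/4})$ be equal to $1$ on $B_{3R/2}\setminus B_{R/2}$, and put $w=v_0+z$. Then
\[
(\partial_t-\Delta)(\chi w)=-q\chi X-2\nabla\chi\cdot\nabla w-w\Delta\chi .
\]
By \eqref{gap} and the bound on $z$, the right side is bounded in $C^{1/2}(\R^N)$, uniformly in $t$. For the heat semigroup on $\R^N$, we have $\|D^2e^{t\Delta}f\|_{L^\infty}\le Ct^{-3/4}\|f\|_{C^{1/2}}$. Therefore
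\[
\|D^2(\chi w)(t)-e^{t\Delta}D^2(\chi v_0)\|_{L^\infty}\le Ct^{1/4}.
\]
On $\partial B_R$ we have $D^2(\chi w)=D^2v$. The matrix $D^2(\chi v_0)$ is bounded, and it lies between $K^{-1}\Id$ and $K\,\Id$ within distance $R/2$ of $\partial B_R$. Its Gaussian averages on $\partial B_R$ obey the same bounds up to $O(t)$. The second claim follows.
\end{proof}

We fix $t_*<1/(16qK^2)$ such that Lemma \ref{regular} holds.

\subsection{A priori estimates in the blowup region}

\begin{lemma}\label{barrier}
If $M$ is large enough, then in $\overline B_R\times[0,t_1]$,
\begin{equation}\label{size}
\frac2AL(\sigma)\le\Psi_-\le\Psi_+\le\frac A2L(\sigma),
\end{equation}
and $\Psi_+^{-1}\Id<D^2v<\Psi_-^{-1}\Id$.
\end{lemma}

\begin{proof}
We write $L$ for $L(\sigma)$.

\medskip\noindent\emph{Step 1: size of the barriers.}
Recall that $\eps=M^{-2}$. By Lemma \ref{integrals}, we have $M^2\omega\le1<q$, $M\delta I_2\le3L/M$ and $|1+I_1-L|\le3\eps L$. Hence, for large $M$,
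\begin{align*}
\Psi_-&\ge\frac{1+I_1}{4K}-\frac{3L}M\ge\frac L{5K},\\
\Psi_+&\le(4K+3q)(1+I_1)+\frac{3L}M\le(5K+4q)L .
\end{align*}
This proves \eqref{size}.

\medskip\noindent\emph{Step 2: the differential inequality.}
For $\Psi=\Psi_\pm$, we have $\cP(\Psi^{-1})=-\Psi^{-2}Q_\pm$, where $Q_\pm=\cP\Psi+2|\nabla\Psi|^2/\Psi$. From \eqref{eqv} and $m'=h-g$, we get $\cP\delta=qX-h$. The chain rule gives
\[
Q_\pm=\frac{2q\pm M^2\omega}v\pm\frac{M\delta}{v^2}+(qX-h)\,\partial_\delta\Psi+\Big(\frac{2(\partial_\delta\Psi)^2}\Psi-\partial_\delta^2\Psi\Big)vX .
\]
Differentiating \eqref{Psi} under the integral sign, and using $vI_3\le I_2$, we obtain
\[
|\partial_\delta\Psi|+v|\partial_\delta^2\Psi|\le CMI_2 .
\]
By \eqref{grad} and \eqref{basic}, $X+h\le C/L$. So the last two terms in $Q_\pm$ are bounded by
\[
\frac{CMI_2}L+\frac{CM^2vI_2^2}{L^2}\le\frac{CMI_2}L\le\frac{CM\omega}v+\frac{C\delta}{v^2}.
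\]
Here we used \eqref{I1} for the first inequality and \eqref{I2} for the second. Thus
\begin{equation}\label{super}
\pm\Big(Q_\pm-\frac{2q}v\Big)\ge(M^2-CM)\frac\omega v+(M-C)\frac\delta{v^2}.
\end{equation}

\medskip\noindent\emph{Step 3: the maximum principle.}
At $t=0$, the strict bounds on $D^2v$ follow from \eqref{H}. On $\partial B_R$ we have $\Psi_+\ge4K$ and, by \eqref{gap},
\[
\Psi_-\le\frac1{4K}+4qKt_*<\frac1{2K}.
\]
So the strict bounds also hold on $\partial B_R$, by Lemma \ref{regular}.

Suppose that one of them fails for the first time at $t>0$, at a point $x\in B_R$ and in a unit direction $e$. For the corresponding sign, we have at $(x,t)$
\[
D^2v\,e=\Psi_\pm^{-1}e,\qquad \pm\cP\big(v_{ee}-\Psi_\pm^{-1}\big)\le0 .
\]
Put $Y=v_e^2/v\in[0,X]$. By \eqref{grad} and \eqref{size}, $X\Psi_\pm\le C\delta/v\le C$. Hence \eqref{hess} becomes
\[
\Psi_\pm^2\,\cP v_{ee}=-\frac qv\Big(2-(4Y+X)\Psi_\pm+2XY\Psi_\pm^2\Big)=-\frac{2q}v+O\Big(\frac\delta{v^2}\Big).
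\]
It follows that $\pm(Q_\pm-2q/v)\le C\delta/v^2$. Since $\omega(t)>0$, this contradicts \eqref{super} when $M$ is large.
\end{proof}

We now fix $M$. Lemma \ref{barrier} shows that Definition \ref{trap}(c) holds with $A/2$ in place of $A$.

\subsection{A priori estimates on the nonlocal term}
The next lemma is the only step of the bootstrap that uses $\gamma\le2/N$.

\begin{lemma}\label{nonlocal}
If $\Lambda$ is large enough, then on $[0,t_1]$,
\begin{equation}\label{close}
g\asymp\Lambda F^{-\gamma},\qquad F^{1+\gamma}\le C\Lambda L^{1+n},\qquad gL\ge c(\Lambda L^\eta)^{\frac1{1+\gamma}},
\end{equation}
where $F$ and $L$ are evaluated at $s$. Moreover, $h\le g/2$, $-m'\ell\ge2/\eps$ and $t_1\le t_*/2$.
\end{lemma}

\begin{proof}
Let $\zeta_0=\ln(2K)$. By \eqref{grad}, for $\zeta_0\le\zeta<s$,
\[
e^{n\zeta}|\{v<e^{-\zeta}\}|\asymp(1-e^{\zeta-s})^nL(\zeta)^n .
\]
The values $\zeta\le\zeta_0$ contribute at most $C$ to \eqref{cake}, so $J\le CF$. Conversely, we always have $J\ge K^{-n}$, and we have $J\ge c\int_{\zeta_0}^{s-1}L^n$ if $s\ge\zeta_0+2$. Since $0\le L'\le L/2$, these two bounds give $J\ge cF$. As $t\le1$, the first relation in \eqref{close} follows from \eqref{defg}.

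By \eqref{basic}, $L'\ge1/g\ge cF^\gamma/\Lambda$. Multiplying by $L^n=F'$, we get
\[
(L^{1+n})'\ge\frac c\Lambda(F^{1+\gamma})' .
\]
Since $L(0)=F(0)=1$ and $\Lambda$ is large, this gives the second relation. The third follows from the first two:
\[
gL\ge c\Lambda\,(\Lambda L^{1+n})^{-\frac\gamma{1+\gamma}}L=c(\Lambda L^\eta)^{\frac1{1+\gamma}} .
\]

Now $\eta\ge0$, $L\ge1$ and $hL\le NA$. For large $\Lambda$, we therefore have $h\le g/2$ and
\[
-m'\ell=(g-h)L\ge c\Lambda^{\frac1{1+\gamma}}\ge2/\eps .
\]
In particular, $L'\le C\Lambda^{-1/(1+\gamma)}L$. Since $L(\zeta)\le e^{\zeta/2}$, we conclude that
\[
t_1=\int_0^{s(t_1)}e^{-\zeta}L'(\zeta)\,d\zeta\le C\Lambda^{-\frac1{1+\gamma}}\le t_*/2 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{key}}
At $t=0$ we have $z=0$, $L(\sigma)=1$ and $g-h\ge\Lambda-NK$. So the inequalities in Definition \ref{trap} are strict at $t=0$ when $\Lambda$ is large.

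If $v$ is trapped on $[0,t_1]$, then Lemmas \ref{regular}, \ref{barrier} and \ref{nonlocal} show that these inequalities are strict at $t_1$, and that $t_1\le t_*/2$. For slightly later times, $v$ is still strictly convex in $\overline B_R$ and has its minimum in $B_{R/4}$. Thus $m$ remains of class $C^1$, with $m'=h-g$, and $v$ is trapped on a longer interval. By continuity, $v$ is trapped on $[0,t_1]$ for every $t_1<T$, and $T\le t_*/2$. Since $T<\infty$ and $m$ is decreasing, $m\to0$. Estimate \eqref{sandwich} is contained in Lemma \ref{barrier}.

Finally, $0<h\le g/2$ gives $L'\asymp1/g\asymp F^\gamma/\Lambda$. Multiplying by $L^n=F'$ and integrating, we get $L^{1+n}\le1+CF^{1+\gamma}/\Lambda$. Together with \eqref{close}, this proves \eqref{rough}.\qed

\section{Sharpness of the range of $\gamma$}\label{s:sharp}

We now prove Theorem \ref{sharp}. In Section \ref{ss:typeI}, constants may depend on the solution.

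\subsection{Type I solutions}\label{ss:typeI}
Let $u$ be a Type I blowup solution, and let $C_0$ be the supremum in \eqref{typeI}. By comparison, $\tilde u=e^tu$ satisfies, for $t_0<t<T$,
\begin{equation}\label{comp}
e^{(t-t_0)\Delta}\tilde u(t_0)\le\tilde u(t)\le\Big(\frac{T-t_0}{T-t}\Big)^{C_0}e^{(t-t_0)\Delta}\tilde u(t_0).
\end{equation}
Put $\bar\theta(t)=\sup_{[t,T)}\theta$. Comparison with the equation $y'=\theta(t)y^p$ shows that
\begin{equation}\label{lower}
\|u(t)\|_{L^\infty}^{-\alpha}\le\alpha\int_t^T\theta\le\alpha(T-t)\bar\theta(t),
\end{equation}
since otherwise $u$ would remain bounded.

We use the following Harnack inequality. If $H\ge0$ solves the heat equation in $\Omega\times(0,\infty)$ with Neumann conditions, then
\[
H(x',\tau)\le CH(x,t)\quad\text{for }|x-x'|\le\sqrt\tau,\quad\tfrac32\tau\le t\le2\tau,\quad0<\tau\le1 .
\]
This is Moser's inequality \cite{Mo}, extended to $\partial\Omega$ by flattening and reflection.

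Let $a\in(0,\frac12]$, and put $\tau_j=a^j$ and $t_j=T-\tau_j$ for $j\ge j_0$, with $j_0$ large. Let $x_j$ be a maximum point of $u(t_j)$, and let $D_j=\Omega\cap B(x_j,\sqrt{\tau_j})$. We apply \eqref{comp} with $t_0=t_j-\tau_j$, together with the Harnack inequality. This gives
\[
u(x,t)\ge c\|u(t_j)\|_{L^\infty}\quad\text{for }x\in D_j,\quad T-\tau_j/2\le t<T .
\]
We have $|D_j|\asymp\tau_j^n$, with constants depending only on $\Omega$. For small $a$, the disjoint sets $D_j\setminus\bigcup_{i>j}D_i$ therefore have measure at least $|D_j|/2$. With \eqref{lower} and $r=\alpha n$, we obtain
\[
\int_\Omega u(t)^r\,dx\ge c\sum_{i=j_0}^j\|u(t_i)\|_{L^\infty}^r\tau_i^n\ge c\sum_{i=j_0}^j\bar\theta(t_i)^{-n}\quad\text{for }t\ge t_{j+1}.
\]
Set $y_j=\bar\theta(t_j)^{-1/\gamma}$ and $Z_j=\sum_{i=j_0}^jy_i^{\gamma n}$. We have shown that
\[
y_{j+1}\ge cZ_j,\qquad\text{and hence}\qquad Z_{j+1}\ge Z_j+cZ_j^{\gamma n}.
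\]
There are three cases.
\begin{itemize}
\item If $\gamma n<1$, then $y_j\ge cj^{1/\eta}$. This proves $(iii)$.
\item If $\gamma n=1$, then $y_j$ grows at least geometrically. This proves the first claim in $(ii)$.
\item If $\gamma n>1$, then $\ln y_j$ grows at least geometrically. But \eqref{comp} gives $y_j\le\|u(t_j)\|_{L^\infty}^r\le Ca^{-C_0rj}$, a contradiction. This proves the first claim in $(i)$.
\end{itemize}

\subsection{The case $\gamma>2/N$}
For $k>0$ and $w=u^{k/2}$, we have
\begin{equation}\label{energy}
\frac1k\frac d{dt}\int_\Omega w^2=-\frac{4(k-1)}{k^2}\int_\Omega|\nabla w|^2-\int_\Omega w^2+\theta\int_\Omega u^{k+\alpha}.
\end{equation}
We use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int_\Omega w^{2+\kappa}\le C\|w\|_{H^1}^2\Big(\int_\Omega w^{n\kappa}\Big)^{1/n},\qquad\kappa>0 .
\end{equation}
When $n\kappa<1$, it follows from the usual Sobolev and Gagliardo--Nirenberg inequalities and H\"older's inequality. Taking $\kappa=2\alpha/k$ gives
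\begin{equation}\label{absorb}
\theta\int_\Omega u^{k+\alpha}\le C_k\,\theta^{1-\frac1{\gamma n}}\|w\|_{H^1}^2 .
\end{equation}

Let $\gamma n>1$ and $T<\infty$. For each $k>1$, \eqref{energy} and \eqref{absorb} provide $\theta_k>0$ such that $\int u^k$ is nonincreasing while $\theta\le\theta_k$. If $r>1$, we take $k=r$ and obtain $\theta\ge\min(\theta(0),\theta_r)$. If $r\le1$, then $e^{rt}\int u^r$ is nondecreasing by \eqref{energy}, so $\theta$ has a limit at $T$. If this limit were zero, then $\int u^2$ would be bounded. So would $\int u^r$, which is absurd. In both cases, $\inf\theta>0$.

Suppose moreover that $p\le1+2/N$, that is, $r\le1$. Since $\int u^r$ is bounded, \eqref{energy} with $k=r$ shows that $\int_0^T\!\int_\Omega u^{r+\alpha}<\infty$. In other words, $V=\theta u^\alpha$ belongs to $L^{1+n}(\Omega\times(0,T))$. Now take $k=p(1+n)$, and for $0<t_0<t_1<T$ put
\[
\mathcal N=\sup_{[t_0,t_1]}\|w\|_{L^2}^2+\int_{t_0}^{t_1}\|w\|_{H^1}^2dt .
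\]
By \eqref{energy}, H\"older's inequality and \eqref{GN} with $\kappa=2/n$,
\[
\mathcal N\le C\|w(t_0)\|_{L^2}^2+C\|V\|_{L^{1+n}(\Omega\times(t_0,T))}\,\mathcal N .
\]
For $t_0$ close to $T$, the last term can be absorbed. Then $\theta u^p$ is bounded in $L^{1+n}(\Omega)$, uniformly in time. Since $1+n>N/2$, Duhamel's formula shows that $u$ is bounded. This contradicts $T<\infty$, and completes the proof of $(i)$.

\subsection{The case $\gamma=2/N$}
Let $u$ solve \eqref{eq} on $\lambda\Omega$. Then $\hat u(x,t)=u(\lambda x,\lambda^2t)$ solves
\[
\partial_t\hat u=\Delta\hat u+\lambda^2(\theta\hat u^p-\hat u)\quad\text{in }\Omega,
\]
where $\theta$ is given by the formula in \eqref{eq}, applied to $\hat u$.

Take $k=p(1+n)$. The exponent of $\theta$ on the right of \eqref{absorb} is now zero. If $\lambda^2C_k\le4(k-1)/k^2$, the analogue of \eqref{energy} shows that $\int\hat u^k$ grows at most exponentially. As above, the solution is then global.

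For large $\lambda$, take $\hat u(0)=\phi$ admissible, with $\max\phi=1$. Then $v=e^{-\alpha\lambda^2t}\hat u^{-\alpha}$ solves \eqref{eqv}--\eqref{defg}, with $\eta=0$ and $\Lambda=\alpha\lambda^2$. By Proposition \ref{key}, $\hat u$ blows up at a finite time $T$, and $g\asymp1/L$. By \eqref{basic}, $T-t\le CmL(s)$. Hence
\[
(T-t)\,\theta\,\|\hat u\|_{L^\infty}^\alpha=\frac{(T-t)g}{\alpha\lambda^2m}
\]
is bounded, and the blowup is of Type I. This proves $(ii)$. The last statement of Theorem \ref{sharp} follows from $(i)$, $(ii)$ and Theorem \ref{main}.\qed

\appendix
\section{Some elementary estimates and integrals}\label{app}

Here we only assume that $v$ is trapped, in the sense of Definition \ref{trap}.

\begin{lemma}[Integration along rays]\label{ray}
Let $x\in\overline B_R$, $x\ne\xi(t)$. Suppose that
\[
a_1\Id\le L(-\ln v)D^2v\le a_2\Id
\]
on the segment $[\xi(t),x]$, with $a_1>0$. Suppose also that $L'\le\epsilon L$ on $[\sigma,s]$, with $\epsilon\le1/2$. Then
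\[
\frac2{a_2}\le\frac{|x-\xi|^2}{\delta L(\sigma)}\le\frac{2(1+\epsilon)}{a_1(1-\epsilon)^2}.
\]
In particular, with constants depending only on $A$, we have in $\overline B_R$
\begin{equation}\label{grad}
|x-\xi|^2\asymp\delta L(\sigma),\qquad X\le\frac{C\delta}{vL(\sigma)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=|x-\xi|$, and let $f:[0,\rho]\to[0,\delta]$ be the restriction of $v-m$ to the segment. It is increasing, with $f(0)=f'(0)=0$. For $0<f\le\delta$,
\[
1\le\frac{L(-\ln(m+f))}{L(\sigma)}\le\Big(\frac{m+\delta}{m+f}\Big)^\epsilon\le\Big(\frac\delta f\Big)^\epsilon .
\]
Hence
\[
\frac{a_1}{L(\sigma)}\Big(\frac f\delta\Big)^\epsilon\le f''\le\frac{a_2}{L(\sigma)} .
\]
The right inequality gives $\delta\le a_2\rho^2/(2L(\sigma))$. Multiplying the left one by $f'$ and integrating, we get
\[
(f')^2\ge\frac{2a_1f^{1+\epsilon}}{(1+\epsilon)\delta^\epsilon L(\sigma)} .
\]
The upper bound on $\rho=\int_0^\delta df/f'$ follows. For \eqref{grad}, take $a_1=1/A$, $a_2=A$ and $\epsilon=1/2$, and note that $|\nabla v(x)|\le A\rho/L(\sigma)$.
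\end{proof}

\begin{lemma}[The integrals $I_k$]\label{integrals}
Let $\delta\ge0$, $v=m(t)+\delta$ and $\sigma=-\ln v$, and put
\[
E=\int_0^se^{-|\zeta-\sigma|}L'(\zeta)\,d\zeta .
\]
Then $vI_3\le I_2$, and
\begin{gather}
|1+I_1-L(\sigma)|\le E,\qquad vI_2\le E\le3\eps L(\sigma),\label{I1}\\
\omega=\frac1{L(s)}\int_0^se^{\zeta-s}L'(\zeta)\,d\zeta\le\eps,\qquad vI_2\le\Big(4\omega+6\eps\frac\delta v\Big)L(\sigma).\label{I2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{basic},
\[
I_k=\int_0^s\frac{e^{-\zeta}}{(e^{-\zeta}+\delta)^k}L'(\zeta)\,d\zeta .
\]
For $\zeta\le s$ we have $e^{-\zeta}+\delta\ge\max(e^{-\zeta},e^{-\sigma})$. This gives $vI_3\le I_2$, as well as
\[
\Big|\frac{e^{-\zeta}}{e^{-\zeta}+\delta}-\mathbf 1_{\zeta<\sigma}\Big|\le e^{-|\zeta-\sigma|},\qquad\frac{ve^{-\zeta}}{(e^{-\zeta}+\delta)^2}\le e^{-|\zeta-\sigma|}.
\]
Moreover, $L'(\zeta)\le\eps L(\sigma)\max(1,e^{(\zeta-\sigma)/2})$. These bounds prove \eqref{I1} and the first part of \eqref{I2}.

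If $\delta\ge m$, then $\delta/v\ge1/2$, and the second part of \eqref{I2} follows from \eqref{I1}. If $\delta\le m$, then $s-\sigma\le\ln2$, and
\[
vI_2(\delta,t)\le2mI_2(0,t)=2\omega L(s)\le4\omega L(\sigma).\qedhere
\]
\end{proof}

\end{document}
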